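\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,colonequals,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\defeq}{\colonequals}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{0}}

\begin{document}

\title{The dual variety of a smooth cubic in the delta method}
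\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11D45; Secondary 11D25, 11P55, 14B05}
\keywords{Cubic form, circle method, dual variety, tritangent planes, rational singularities}

\begin{abstract}
Let $F$ be any nonsingular integral cubic form in $4$ or $6$ variables.
We show that the dual variety in the delta method counts the integral points of size $X$ on the rational lines or planes of $F=0$, up to an error $O(X^{1+\eps})$ or $O(X^{5/2+\eps})$, respectively.
The exponent $1$ is optimal.
Such formulas were known for diagonal $F$, with the exponents $3/2$ (Heath-Brown) and $11/4$ (Wang).
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\in\{4,6\}$ and a cubic form $F\in\ZZ[x_1,\dots,x_m]$ whose zero locus $V\subseteq\PP^{m-1}_\QQ$ is smooth.
Fix a smooth function $w\colon\RR^m\to\RR$ whose support is compact and avoids $\bz$.
For $X\ge1$, let $N_{F,w}(X)$ be the sum of $w(\bx/X)$ over the integral zeros $\bx$ of $F$.
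With $Y\defeq X^{3/2}$, the delta method \cite{DFI,HB96} gives
\begin{equation}\label{delta}
(1+O_A(Y^{-A}))N_{F,w}(X)=\sum_{\bc\in\ZZ^m}\Sigma(\bc),
\qquad
\Sigma(\bc)\defeq Y^{-2}\sum_{n\ge1}n^{-m}S_{\bc}(n)I_{\bc}(n),
\end{equation}
where
\begin{align*}
S_{\bc}(n)&\defeq\sum_{a\in(\ZZ/n\ZZ)^\times}\ \sum_{\bx\bmod n}e_n(aF(\bx)+\bc\cdot\bx),\\
I_{\bc}(n)&\defeq\int_{\RR^m}d\bx\,w(\bx/X)h(n/Y,F(\bx)/Y^2)e(-\bc\cdot\bx/n),
\end{align*}
and $h$ is Heath-Brown's function, recalled in \S\ref{SEC:poisson}.

Write $V_{\bc}$ for the hyperplane section $F(\bx)=\bc\cdot\bx=0$.
The $[\bc]$ for which $V_{\bc}$ is singular form the \emph{dual variety} $V^\vee$.
For a cone or projective variety $\mathcal S$, let $\Sigma^*(\mathcal S)$ be the sum of $\Sigma(\bc)$ over the nonzero integral vectors $\bc$ on $\mathcal S$.
Let $\Upsilon$ be the finite set of $\frac m2$-dimensional subspaces of $\QQ^m$ on which $F$ vanishes.
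We study
\[
E_{F,w}(X)\defeq\Sigma^*(V^\vee)-\sum_{L\in\Upsilon}\ \sum_{\bx\in L\cap\ZZ^m}w(\bx/X).
\]

\begin{theorem}\label{THM:main}
For all $F$, $w$ as above and all $\eps>0$,
\[
E_{F,w}(X)\ll_{F,w,\eps}
\begin{cases}X^{1+\eps}&\text{if }m=4,\\ X^{5/2+\eps}&\text{if }m=6.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{THM:sharp}
Let $F=x_1^3+2x_2^3+3x_3^3+3x_4^3$.
There is a weight $w$ such that the bound $E_{F,w}(X)\ll X^{1-\delta}$ fails for every $\delta>0$.
\end{theorem}

For \emph{diagonal} $F$, Heath-Brown \cite{HB98} proved $E_{F,w}(X)\ll X^{3/2+\eps}$ when $m=4$, and Wang \cite[Theorem~1.1]{Wang} proved $E_{F,w}(X)\ll X^{m/2-1/4+\eps}$ when $m\in\{4,6\}$.
Wang asked whether one can save more than $X^{1/2}$ when $m=4$.
Theorems~\ref{THM:main} and~\ref{THM:sharp} show that the best saving valid for all $F$ is $X^{1-\eps}$.
For non-diagonal $F$, Wang's bound was conditional on four axioms \cite[Remark~1.6]{Wang}, one of which keeps the support of $w$ away from the Hessian.
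We assume none of them.
Function field analogs for diagonal forms appear in \cite{GH,BGW}, and the dual variety of a singular cubic fourfold is treated in \cite{BMW}.

Theorem~\ref{THM:main} reduces the Manin-type conjectures for $N_{F,w}(X)$ to statements about smooth hyperplane sections.
Let $\Sigma_{\rm sm}$ be the part of \eqref{delta} with $\bc\ne\bz$ and $V_{\bc}$ smooth.

\begin{corollary}
We have
\[
N_{F,w}(X)-\sum_{L\in\Upsilon}\ \sum_{\bx\in L\cap\ZZ^m}w(\bx/X)=\Sigma_{\rm sm}+
\begin{cases}O(X^{1+\eps})&\text{if }m=4,\\ \sigma_{\infty,F,w}\mathfrak S_FX^3+O(X^{5/2+\eps})&\text{if }m=6,\end{cases}
\]
where $\sigma_{\infty,F,w}$ and $\mathfrak S_F$ are the singular integral and series.
\end{corollary}

\begin{proof}
Only $\Sigma(\bz)$ remains.
For $m=4$ it is $O(X^{1+\eps})$ by Lemmas~\ref{LEM:integral} and~\ref{LEM:sums}.
For $m=6$ it equals $\sigma_{\infty,F,w}\mathfrak S_FX^3+O(X^{2+\eps})$ by \cite[\S6]{Wang}.
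\end{proof}

Here is the idea of the proof.
By homogeneity, $S_{\bc}(n)$ and $I_{\bc}(n)$ are controlled by the local densities of $F$ on the hyperplane $\bc^\perp$.
We bound these uniformly in $\bc$, for $m=6$ through the theory of rational singularities.
Together with a count of rational points on $V^\vee$, this disposes of most $\bc$ outside the spaces $L^\perp$.
On $L^\perp$ we use Poisson summation, as Heath-Brown did.
For $m=6$ we first extract a convolution factor $\phi(n)$ from $S_{\bc}(n)$, following Wang, but we then keep the nonzero dual frequencies and estimate them on a quadric bundle.
For $m=4$, a rational tritangent plane can produce several terms of order $X^{3/2}\log X$.
We compute them, and find that they cancel by the product formula.

\begin{remark}
For $m=6$ we do not reach the bound $X^{2+\eps}$ suggested by the case $m=4$, and we do not claim that $5/2$ is optimal.
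To go further along our lines one would need, among other things, cancellation in the Jacobi symbols $(D(\bv)/n)$ over $|\bv|\asymp X^{1/2}$ and $n\asymp X$, where $D$ is a ternary sextic.
\end{remark}

The paper is organized as follows.
\S\ref{SEC:geometry} contains the geometry, and \S\ref{SEC:poisson} the Poisson identities.
\S\ref{SEC:bounds} bounds individual frequencies, and \S\ref{SEC:slices} bounds their dual counterparts.
\S\ref{SEC:six} and \S\ref{SEC:four} prove Theorem~\ref{THM:main} for $m=6$ and $m=4$.
\S\ref{SEC:sharp} proves Theorem~\ref{THM:sharp}.

\subsection{Conventions}

Implied constants may depend on $F$, $w$, $\eps$, and $\eps$ may change from line to line.
A prime is \emph{large} if it exceeds a constant depending on $F$.
We write $\EE$ for an average, $\mu$ for Haar measure, and $R_n(z)\defeq\sum_{a\in(\ZZ/n\ZZ)^\times}e_n(az)$.
At a place $p\le\infty$, the symbol $\OO$ means $\ZZ_p$ or an arbitrary fixed bounded interval.
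All local estimates are uniform in $p$.
We put
\[
k\defeq m/2,\qquad\sigma\defeq(m-2)/4.
\]

We often use Rankin's trick in the following form.
Let $a\ge0$ be multiplicative and let $1\le N\ll X^{O(1)}$ be an integer.
Suppose $a(p^l)\ll l^{O(1)}/p$ for $p\nmid N$, and $a(p^l)\ll l^{O(1)}b_p$ for $p\mid N$, where $b_p\ge1$.
Then
\begin{equation}\label{rankin}
\sum_{n\ll Y}a(n)\ll Y^\eps\prod_p\sum_{l\ge0}a(p^l)p^{-l\eps}\ll X^{O(\eps)}\prod_{p\mid N}b_p.
\end{equation}

\section{Geometric preliminaries}\label{SEC:geometry}

The Gauss map $\gamma=[\nabla F]\colon V\to V^\vee$ is finite, and $\operatorname{Sing}V_{\bc}=\gamma^{-1}([\bc])$.
So every $V_{\bc}$ has isolated singularities, and the same holds modulo large primes.
The absolute Weil height satisfies $H(\gamma(x))\asymp H(x)^2$.
If $\PP L\subseteq V$ is linear, then $\gamma(\PP L)\subseteq\PP L^\perp$.
Hence $V$ contains no $\PP^k$, and $\gamma(\PP L)=\PP L^\perp$ for $L\in\Upsilon$.
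Over $\overline\QQ$, the variety $V$ contains only finitely many $\PP^{k-1}$'s \cite[Appendix]{BHB}.

\subsection{Rational points on the dual variety}

We use the dimension growth theorem \cite{Sal}: an integral projective variety $Z/\QQ$ of degree $\ge2$ has $O_{Z,\eps}(B^{\dim Z+\eps})$ rational points of height $\le B$.
Any variety of dimension $\le1$ has $O(B^2)$ such points.
So does an irreducible surface over $\overline\QQ$ that is not defined over $\QQ$, since its rational points lie on a curve.

Let $\mathcal E$ be the set of nonzero integral $\bc$ on $V^\vee$ such that $V_{\bc}$ is geometrically irreducible (if $m=4$), or such that $\bc\notin\bigcup_{L\in\Upsilon}L^\perp$ (if $m=6$).

\begin{proposition}\label{PROP:count}
There are $O(C^{k-1+\eps})$ primitive $\bc\in\mathcal E$ with $|\bc|\le C$.
\end{proposition}

\begin{proof}
If $V_{\bc}$ has exactly one singular point, that point is rational and has height $O(C^{1/2})$.
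Dimension growth on $V$ gives $O(C^{k-1+\eps})$ such $\bc$.
This settles $m=4$, so let $m=6$.

Let $Z\subseteq V^\vee$ be irreducible.
Near a general point of $Z$, each singular point of $V_{\bc}$ is a holomorphic function $\bx(\bc)$.
From $\bc\cdot\bx=0$ and $\bc\cdot d\bx=0$ we get $\bx\cdot d\bc=0$.
Thus the singular points annihilate the tangent space to the cone over $Z$.
Three points in a fiber of $\gamma$ are never collinear, as $\gamma$ is finite and quadratic.
So for $j=2,3$, the closure $Z_j$ of the locus where $V_{\bc}$ has $\ge j$ singular points has dimension $\le5-j$.

If a component $Z$ of $Z_3$ is a rational plane, then the singular points sweep out a surface inside the plane $Z^\perp$.
So $Z^\perp\subseteq V$, and $Z$ misses $\mathcal E$.
Every other component of $Z_3$ contributes $O(C^{2+\eps})$.

Finally suppose $V_{\bc}$ has exactly two singular points $x,x'$.
The line $\ell$ through them is rational and lies in $V$, and $H(\ell)\ll H(x)H(x')\ll C$ in Pl\"ucker coordinates.
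Since $\nabla F(x)$ and $\nabla F(x')$ are proportional, $\gamma$ maps $\ell$ two-to-one onto a line $\ell'\ni[\bc]$.
Lines on $V$ whose image is a line are said to be of the \emph{second type} \cite{CG}.
They form a projective variety $S$.
A general point of $\ell'$ lies in $Z_2$ and determines $\ell$ up to finitely many choices, so $\dim S\le2$.

Let $\mathcal U,\mathcal U'$ be the tautological bundles of $\ell,\ell'$ on $S$.
The map $\ell\to\ell'$ is given by two binary quadratic forms with no common zero.
Their resultant trivializes $(\det\mathcal U)^{-4}\otimes(\det\mathcal U')^{2}$.
By functoriality of heights, $H(\ell')\asymp H(\ell)^2$.
So $\ell'$ carries $O(1+C^2/H(\ell'))=O(C^2/H(\ell)^2)$ primitive vectors of size $\le C$.

A plane in the Grassmannian consists of the lines in a $\PP^2$, or of the lines through a point in a $\PP^3$.
The second kind cannot lie in $S$.
A rational plane of the first kind gives only $\bc\notin\mathcal E$.
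The other components of $S$ have $O(B^{2+\eps})$ rational points of height $\le B$, and dyadic summation finishes the proof.
\end{proof}

\subsection{The quadric bundle}

Fix $L\in\Upsilon$.
Choose unimodular coordinates $\bx=(\bu,\by)\in\ZZ^k\times\ZZ^k$ with $L=\{\bu=\bz\}$.
We identify $L^\perp\cap\ZZ^m$ with $\ZZ^k$, so that $\bc\cdot\bx=\bc\cdot\bu$.
Write
\[
F(g\bv,\by)=gQ_{\bv}(g,\by),\qquad A_{\bv}(\by)\defeq Q_{\bv}(0,\by)=\sum_iv_iA_i(\by).
\]
Here $Q_{\bv}$ is a quadratic form in $k+1$ variables.
As $V$ is smooth along $\PP L$, the $k$ quadrics $A_i$ have no common zero in $\PP^{k-1}$.
Hence $A_{\bv}\ne0$ for $\bv\ne\bz$.
Let $D(\bv)$ and $\Delta(\bv)$ be the Hessian determinants of $Q_{\bv}$ and $A_{\bv}$.
The next lemma is essentially classical (cf.~\cite{Beau}).

\begin{lemma}\label{LEM:bundle}
\textup{(1)} We have $\operatorname{rank}Q_{\bv}\ge2$ for all $\bv\ne\bz$.
Equality holds for only finitely many $[\bv]$, which we call \emph{special}.

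\textup{(2)} If $m=6$, then $D$ is a squarefree sextic, and $\Delta$ restricts to a cube \textup(possibly zero\textup) on only finitely many lines.

\textup{(3)} If $m=6$ and $\bc\in L^\perp$ is general, the singularities of $V_{\bc}$ are ordinary double points.
\end{lemma}

\begin{proof}
(1): If $Q_{\bv}$ is a square, a section of $V$ by a $\PP^k$ is singular along a $\PP^{k-1}$.
Then $\gamma$ maps this $\PP^{k-1}$ into a $\PP^{k-2}$, which is impossible.
If the rank is $2$, each component of $Q_{\bv}=0$ is a $\PP^{k-1}\ne\PP L$ in $V$, and it determines $[\bv]$.

(2): If $Q_{\bv}$ has rank $3$ and vertex $(g,\by)$, then $\nabla D(\bv)$ is a nonzero multiple of $\partial_{\bv}Q_{\bv}(g,\by)$.
This vector is $(A_i(\by))_i$ if $g=0$, and is the nonzero part of $\nabla F(g\bv,\by)$ otherwise.
So $D=0$ is smooth away from the special points.
Likewise $\Delta=0$ is smooth where $A_{\bv}$ has rank $2$.
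If $A_{\bv}=y_1^2$, the tangent cone of $\Delta$ is the discriminant of the pencil cut by the $A_i$ on $y_1=0$.
This pencil has no base point, so $\bv$ is a node.
A plane cubic with at worst nodes has only finitely many lines with contact of order $\ge3$.

(3): By Bertini, the singular points lie on $\PP L$.
Take coordinates with $\bc\cdot\bu=u_3$, so that $V_{\bc}$ is $u_1A_1+u_2A_2+O(|\bu|^2)=0$.
The scheme $A_1=A_2=0$ is a general fiber of $\gamma|_{\PP L}$, hence reduced.
So the quadratic part at each singular point is nondegenerate.
\end{proof}

\section{Poisson summation over subspaces}\label{SEC:poisson}

For a certain smooth $\omega\ge0$, supported in $[\frac12,1]$ and of integral $1$, we have
\[
h(r,y)=\sum_{j\ge1}(rj)^{-1}\bigl(\omega(rj)-\omega(|y|/rj)\bigr).
\]
For $y\ll1$, \cite[Lemmas~4 and~5]{HB96} show that $h(r,y)=0$ unless $r\ll1$, and that
\begin{equation}\label{hbound}
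\partial_y^jh(r,y)\ll_{j,A}r^{-1-j}(1+|y|/r)^{-A}.
\end{equation}
So all moduli below are $O(Y)$.
Put $S^\flat_{\bc}(n)\defeq n^{-m}S_{\bc}(n)$ and $I^\flat_{\bc}(n)\defeq X^{-m}I_{\bc}(n)$.
With $r\defeq n/Y$ and $\bm\xi\defeq X\bc/n$, we have
\[
\Sigma(\bc)=X^{m-3}\sum_nS^\flat_{\bc}(n)I^\flat_{\bc}(n),
\qquad
I^\flat_{\bc}(n)=\int d\bx\,w(\bx)h(r,F(\bx))e(-\bm\xi\cdot\bx).
\]
Integration by parts gives $I^\flat_{\bc}(n)\ll_AY(|\bc|/X^{1/2})^{-A}$.
We may thus restrict any sum over $\bc$ to $|\bc|\le X^{1/2+\eps}$.

Let $\Lambda=\{\bu=\bz\}$ be a primitive sublattice of $\ZZ^m$, in unimodular coordinates $(\bu,\by)$.
Define
\begin{gather*}
T_{\bu}(n)\defeq\EE_{\by\bmod n}R_n(F(\bu,\by)),\qquad
J_{\bu}(n)\defeq Y^{-2}\int d\by\,w((\bu,\by)/X)h(n/Y,F(\bu,\by)/Y^2),\\
\MM_\Lambda(\bu)\defeq\sum_nT_{\bu}(n)J_{\bu}(n).
\end{gather*}
Note that $J_{\bu}(n)=0$ unless $|\bu|\ll X$.
For $\bc\in\Lambda^\perp$,
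\begin{equation}\label{transforms}
S^\flat_{\bc}(n)=\EE_{\bu\bmod n}T_{\bu}(n)e_n(\bc\cdot\bu),\qquad
X^{m-3}I^\flat_{\bc}(n)=\int d\bu\,J_{\bu}(n)e(-\bc\cdot\bu/n).
\end{equation}
Poisson summation therefore gives
\begin{equation}\label{poisson}
\Sigma^*(\Lambda^\perp)+\Sigma(\bz)=\sum_{\bu}\MM_\Lambda(\bu).
\end{equation}

Let $\rho_{\bu}(d)$ be the density of $\by$ with $d\mid F(\bu,\by)$, so that $\sum_{n\mid d}T_{\bu}(n)=d\rho_{\bu}(d)$.
Inserting the definition of $h$ and putting $d=nj$, we get
\begin{equation}\label{dform}
\MM_\Lambda(\bu)=Y^{-1}\sum_{d\ge1}\rho_{\bu}(d)\int d\by\,w((\bu,\by)/X)\bigl(\omega(d/Y)-\omega(|F(\bu,\by)|/dY)\bigr).
\end{equation}
For $L\in\Upsilon$, write $\MM_L\defeq\MM_{L\cap\ZZ^m}$.
Then $\rho_{\bz}=1$, and \eqref{dform} gives
\begin{equation}\label{linear}
\MM_L(\bz)=\sum_{\bx\in L\cap\ZZ^m}w(\bx/X)+O(1).
\end{equation}

\section{Upper bounds for individual frequencies}\label{SEC:bounds}

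\subsection{Sublevel sets}

Let $f\ne0$ be a one-variable polynomial of bounded degree over $\QQ_p$, where $p\le\infty$.
Let $f_i$ be its Taylor coefficients at $z$, and let $d$ be the distance from $z$ to the nearest root of $f$ in $\overline{\QQ}_p$.
Factoring $f$ shows that
\begin{equation}\label{roots}
|f_i|\ll|f(z)|d^{-i},\qquad\text{whence}\qquad
\mu\{z:|f(z)|\le\delta,\ |f_i|\ge\theta\}\ll(\delta/\theta)^{1/i}.
\end{equation}

\begin{lemma}\label{LEM:binary}
Let $f(z_1,z_2)$ be a cubic polynomial with leading form $\sum_ia_iz_1^{3-i}z_2^i$.
Put $\mathfrak h\defeq a_1^2-3a_0a_2$.
Then $\mu\{\bm z\in\OO^2:|f(\bm z)|\le\delta\}\ll\delta^{1/2}|\mathfrak h|^{-1/4}$.
\end{lemma}

\begin{proof}
Expand $f$ in $z_1$.
The quantity $q\defeq f_2^2-3f_1f_3$ does not depend on $z_1$, and is a quadratic polynomial in $z_2$ with leading coefficient $\mathfrak h$.
By \eqref{roots}, $|q|\ll|f|^2d^{-4}$.
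So for fixed $z_2$ the measure is $O(\delta^{1/2}|q(z_2)|^{-1/4})$.
Finally, $\int_\OO dz_2\,|q|^{-1/4}\ll|\mathfrak h|^{-1/4}$ by factoring $q$.
\end{proof}

A morphism of smooth varieties in characteristic $0$ is \emph{(FRS)} if it is flat and its fibers are reduced with rational singularities.
Let $\varphi\colon\mathcal X\to\mathcal Y$ be a dominant morphism of finite type $\ZZ$-schemes, with $\mathcal X_\QQ$, $\mathcal Y_\QQ$ smooth and geometrically irreducible.
Suppose $\varphi_\QQ$ is (FRS), of relative dimension $d$.
We use two results that build on work of Aizenbud and Avni \cite{AA}.
\begin{itemize}
\item \cite[Theorem~A]{CGH}: Uniformly over primes $p$, integers $l\ge1$ and points $y\in\mathcal Y(\ZZ/p^l\ZZ)$, the ratio $\#\varphi^{-1}(y)/p^{ld}$ is $O(1)$, and it equals $\#\varphi^{-1}(y\bmod p)/p^d+O(1/p)$.
\item \cite{Rei}: Over $\RR$, the pushforward by $\varphi$ of a compactly supported measure with continuous density again has continuous density.
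\end{itemize}
For $p\nmid\bc$, put $d_l\defeq p^{-(m-3)l}\,\#V_{\bc}(\ZZ/p^l\ZZ)$.

\begin{lemma}\label{LEM:section}
Uniformly over $p\le\infty$ and $\bc\in\QQ_p^m\setminus\{\bz\}$, the set of $\by\in\bc^\perp\cap\OO^m$ with $|F(\by)|\le\delta$ has measure $O(\delta^\sigma)$ in $\bc^\perp$.
If $m=6$ and $p\nmid\bc$, then $d_l=d_1+O(1/p)$.
\end{lemma}

\begin{proof}
The restriction of $F$ to $\bc^\perp$ is $G_M(\by)\defeq F(M(0,\by))$, for some $M\in\mathrm{SL}_m(\ZZ_p)$ or $\mathrm{SO}_m(\RR)$.

Let $m=4$.
For all $M\in\mathrm{SL}_4(\overline\QQ)$ the ternary form $G_M$ is squarefree.
So in some basis of $\ZZ^3$, the form $G_M(z_1,z_2,0)$ has $\mathfrak h\ne0$.
Finitely many bases suffice for all $M$.
By the Nullstellensatz, one of them gives $|\mathfrak h|_p\gg1$.
Apply Lemma~\ref{LEM:binary} with the third coordinate fixed.

Let $m=6$, and consider $\varphi(M,\by)\defeq(M,G_M(\by))$ on $\mathrm{SL}_6\times\mathbb A^5$.
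This map is flat, and its fibers $G_M=z$ are smooth for $z\ne0$.
Since $V_{\bc}$ has isolated singularities, a general hyperplane through the origin cuts the cone $G_M=0$ in a cone over a smooth cubic surface.
The latter has rational singularities.
By Elkik's theorem \cite{Elk}, a variety has rational singularities near a Cartier divisor that has them.
So $G_M=0$ has rational singularities near the origin, hence everywhere.
Thus $\varphi$ is (FRS), and the first claim follows from the results above.
For the second, restrict $\varphi$ to $\by\ne\bz$.
\end{proof}

\begin{lemma}\label{LEM:slab}
If $|\bc|_p=1$, then $\mu\{\bx\in\OO^m:|F(\bx)|\le\delta,\ |\bc\cdot\bx|\le\eta\}\ll\delta\min(1,\eta)^\sigma$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$, and that $\delta,\eta$ are powers of $p$ if $p<\infty$.
If $\delta\ge\eta$, then $\bx$ is within $O(\eta)$ of a point $\by\in\bc^\perp$ with $F(\by)\ll\delta$.
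Lemma~\ref{LEM:section} gives the bound $\eta\delta^\sigma\le\delta\eta^\sigma$.

Now let $\delta<\eta$, and first restrict to $|\bx|\asymp1$, where some $|\partial_iF(\bx)|\gg1$.
On a line in the $i$th direction, the points in question have measure $O(\delta)$ by \eqref{roots}.
If there is one, the line contains a set of measure $\ge\eta$ on which $F$ and $\bc\cdot\bx$ are $O(\eta)$.
So the measure is $\ll(\delta/\eta)\eta^{1+\sigma}$ by the first case.
By scaling, the shell $|\bx|\asymp R$ contributes $O(R^{m-3-\sigma}\delta\eta^\sigma)$.
This is summable over $R\ll1$.
\end{proof}

\subsection{Integrals and sums}

\begin{lemma}\label{LEM:integral}
We have $I^\flat_{\bc}(n)\ll(1+X|\bc|/n)^{-\sigma}$.
\end{lemma}

\begin{proof}
We have $(1+\bx\cdot\nabla)e(-\bm\xi\cdot\bx)=(1-2\pi i\bm\xi\cdot\bx)e(-\bm\xi\cdot\bx)$, and $\bx\cdot\nabla$ acts on $h(r,F(\bx))$ as $3F\partial_y$.
Two integrations by parts and \eqref{hbound} give
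\[
I^\flat_{\bc}(n)\ll\int_{\operatorname{Supp}w}d\bx\,(1+|\bm\xi\cdot\bx|)^{-2}\,r^{-1}(1+|F(\bx)|/r)^{-2}.
\]
Decompose dyadically and apply Lemma~\ref{LEM:slab}.
\end{proof}

If $p$ is large and $p\nmid\bc$, then by \cite[\S7]{Wang},
\begin{equation}\label{pointcount}
S^\flat_{\bc}(p)=p^{2-m}e_{\bc}-p^{1-m}e_V,\qquad
S^\flat_{\bc}(p^l)=p^{-l}(d_l-d_{l-1})\quad(l\ge2).
\end{equation}
Here $e_{\bc}\defeq\#V_{\bc}(\FF_p)-\#\PP^{m-3}(\FF_p)$, and $e_V\defeq\#V(\FF_p)-\#\PP^{m-2}(\FF_p)\ll p^{k-1}$ by Deligne's theorem.
Smooth points of $V_{\bc}\bmod p$ contribute equally to $d_l$ and $d_{l-1}$.
A singular point with local equation $f$ contributes $p^l\mu\{\bm z\in(p\ZZ_p)^{m-2}:p^l\mid f(\bm z)\}$ to $d_l$.

From now on, write $\bc=t\bc_0$ with $t\ge1$ and $\bc_0$ primitive.
Let $\operatorname{sq}(t)$ be the square-full part of $t$.

\begin{lemma}\label{LEM:sums}
We have $\sum_{n\ll Y}|S^\flat_{\bz}(n)|\ll X^\eps$.
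For $0<|\bc|\le X$,
\[
\sum_{n\ll Y}n^\sigma|S^\flat_{\bc}(n)|\ll
\begin{cases}X^\eps\operatorname{sq}(t)^{1/2}&\text{if $m=4$ and $\bc\in\mathcal E$},\\ X^\eps t&\text{if }m=6.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\nu(l)\defeq p^l\mu\{\bx:p^l\mid F(\bx)\}$, so that $S^\flat_{\bz}(p^l)=\nu(l)-\nu(l-1)$.
Lemma~\ref{LEM:slab} gives $\nu(l)\ll1$.
By scaling, the $\bx$ divisible by $p$ contribute $O(1/p)$ to $\nu(l)$ for $l\ge1$.
For large $p$, the rest contribute $1+O(1/p)$ by Hensel's lemma.
So $S^\flat_{\bz}(p^l)\ll1/p$, and \eqref{rankin} gives the first claim.

Averaging over unit multiples of $\bx$ gives $S^\flat_{\bc}(n)=\phi(n)^{-1}\EE_{\bx}R_n(F(\bx))R_n(\bc\cdot\bx)$.
Also,
\begin{equation}\label{ram}
|R_{p^l}(z)|\le p^l\bm1_{p^l\mid z}+p^{l-1}\bm1_{p^{l-1}\mid z}.
\end{equation}
So Lemma~\ref{LEM:slab} yields $p^{l\sigma}S^\flat_{\bc}(p^l)\ll|t|_p^{-\sigma}$ for every $p$.

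Let $m=6$, with $p$ large and $p\nmid t$.
Hooley's bound for varieties with isolated singularities \cite{Hoo} gives $e_{\bc}\ll p^2$.
By \eqref{pointcount} and Lemma~\ref{LEM:section}, $p^lS^\flat_{\bc}(p^l)\ll1/p$.
Now apply \eqref{rankin}.

Let $m=4$ and $\bc\in\mathcal E$.
Outside the prime divisors of a nonzero integer $N\ll X^{O(1)}$, the curve $V_{\bc}\bmod p$ is geometrically irreducible.
Then $e_{\bc}\ll p^{1/2}$, and there is at most one singular point, of multiplicity $2$.
By \eqref{roots} with $i=2$, it contributes $O(p^{l/2-1})$ to $d_l$.
So $p^{l/2}S^\flat_{\bc}(p^l)\ll1/p$.

It remains to remove the factor $|t|_p^{-1/2}$ at large primes $p\,\|\,t$.
There $S^\flat_{\bc}(p)=S^\flat_{\bz}(p)\ll1/p$.
For $l\ge2$, shifting $\bx$ by $p^{l-1}\ZZ^4$ shows that only $\bx=p\bx'$ contribute.
This gives $|S^\flat_{\bc}(p^2)|\le p^{-2}$.
For $l\ge3$, the function $R_{p^l}(p^3F(\bx'))$ has period $p^{l-3}$, while $e_{p^l}(p\bc\cdot\bx')$ has order $p^{l-2}$.
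So $S^\flat_{\bc}(p^l)=0$.
\end{proof}

\begin{proposition}\label{PROP:sparse}
If $m=4$, then $\Sigma^*(\mathcal E)\ll X^{3/4+\eps}$.
If $m=6$, and $\mathcal S$ is a cone with $O(C^{2+\eps})$ primitive vectors of size $\le C$, then
\[
X^3\sum_{\bc\in\mathcal S\setminus\{\bz\}}\ \sum_{q,n\ge1}q^{-2}|S^\flat_{\bc}(n)I^\flat_{\bc}(qn)|\ll X^{5/2+\eps}.
\]
\end{proposition}

\begin{proof}
Use Lemmas~\ref{LEM:integral} and~\ref{LEM:sums}.
For $m=4$ we get $\Sigma(\bc)\ll X^{1/2+\eps}(\operatorname{sq}(t)/t|\bc_0|)^{1/2}$.
The sum over $t\le X^{1/2+\eps}/|\bc_0|$ is $O(X^{3/4+\eps}/|\bc_0|)$, and Proposition~\ref{PROP:count} finishes the proof.
For $m=6$, each $\bc$ contributes $O(X^{2+\eps}/|\bc_0|)$, so each $\bc_0$ contributes $O(X^{5/2+\eps}/|\bc_0|^2)$.
\end{proof}

\section{Estimates on affine slices}\label{SEC:slices}

We bound the terms $\bu\ne\bz$ of \eqref{poisson} in two settings.
\begin{itemize}
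\item[(a)] $\Lambda=L\cap\ZZ^m$ with $L\in\Upsilon$, and $\bu=g\bv$ with $\bv$ primitive and $|\bv|\ll X$. Put $P\defeq Q_{\bv}$ and $\kappa\defeq1$.
\item[(b)] $m=4$, the lattice $\Lambda$ is fixed of rank $3$, and $\bu=g\in\ZZ$. Put $P\defeq F$ and $\kappa\defeq0$.
\end{itemize}
In both cases $F(\bu,\by)=g^\kappa P(g,\by)$.

\begin{lemma}\label{LEM:slices}
\textup{(1)} For $\bu\ne\bz$, we have $J_{\bu}(n)\ll X^{k-1+\eps}|\bu|^{-2}$ in \textup{(a)}, and $J_{\bu}(n)\ll X/|g|$ in \textup{(b)}.

\textup{(2)} If $p\nmid g$, then $T_{\bu}(p^l)\ll l$.

\textup{(3)} In \textup{(b)}, and in \textup{(a)} when $\bv$ is not special,
\[
\sum_{0<|g|\ll X}|g|^{-1-\kappa}\sum_{n\ll Y}|T_{\bu}(n)|\ll X^\eps.
\]
\end{lemma}

\begin{proof}
(1): In (a), write $\bu/X=z\bm\theta$ with $z>0$ and $|\bm\theta|=1$.
By Lemma~\ref{LEM:bundle}(1) and compactness, $Q_{\bm\theta}$ has two eigenvalues of size $\gg1$.
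So $|Q_{\bm\theta}|\le\delta$ has measure $O(\delta\log(2+1/\delta))$ in a bounded region.
Dilating by factors in $[1,2]$ shows that the slice at $z$ has measure $O(z^{-1}\delta\log(2+1/\delta))$.
Since $F=zQ_{\bm\theta}$ there, \eqref{hbound} gives $J_{\bu}(n)\ll X^{k-3+\eps}z^{-2}$.
Case (b) is the same, with Lemma~\ref{LEM:slab} as input.

(2): For an integral quadratic polynomial $f$ in $j$ variables with Hessian matrix $M$, differencing gives
\begin{equation}\label{gauss}
|\EE_{\by}R_n(f(\by))|\le n\bigl(n^{-j}\#\ker(M\bmod n)\bigr)^{1/2}.
\end{equation}
By Lemma~\ref{LEM:bundle}(1) and the Nullstellensatz, the $2\times2$ minors of $Q_{\bv}$ have bounded gcd.
So $p^l\mu\{p^l\mid P\}\ll l+1$ in (a), and the same holds in (b) by Lemma~\ref{LEM:slab}.
Put
\[
\nu_g(l)\defeq p^l\mu\{(g',\by):|g'|_p=|g|_p,\ p^l\mid P(g',\by)\}.
\]
Scaling by units gives $p^l\mu\{\by:p^l\mid P(g,\by)\}=(1-1/p)^{-1}|g|_p^{-1}\nu_g(l)$.
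Since $T_{\bu}(p^l)=p^l\rho_{\bu}(p^l)-p^{l-1}\rho_{\bu}(p^{l-1})$, we get
\begin{equation}\label{Tbound}
T_{\bu}(p^l)\ll|g|_p^{-1-\kappa}\max_{i\le l}\nu_g(i)\ll l\,|g|_p^{-1-\kappa}.
\end{equation}

(3): Choose $N\ll X^{O(1)}$, divisible by all small primes, such that in (a) the form $Q_{\bv}$ has rank $\ge3$ modulo every $p\nmid N$.
Let $p\nmid N$, and let $\by$ have $j$ coordinates.
Then $P$ has $p^j+O(p^{j-1})$ zeros modulo $p$, of which $O(p^{j-1})$ have $g=0$.

The singular zeros contribute $O(1/p)$ to $p^l\mu\{p^l\mid P\}$, for all $l\ge1$.
In (b) we saw this in Lemma~\ref{LEM:sums}.
In (a), diagonalize $P$ and fix all but three variables with unit coefficients.
These three are divisible by $p$, and rescaling them gains $p^{2-3}$.
What remains is the density of a nondegenerate ternary quadric, which is $O(1)$ by \eqref{gauss}.

Hensel's lemma now gives $T_{\bu}(p^l)\ll1/p$ if $p\nmid g$, and $\nu_g(l)\ll1/p$ if $p\mid g$.
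By \eqref{Tbound} and \eqref{rankin},
\[
\sum_{n\ll Y}|T_{\bu}(n)|\ll X^\eps|g|^{1+\kappa}\prod_{p\mid g,\ p\nmid N}p^{-1}.
\]
Apply \eqref{rankin} once more, to the sum over $g$.
\end{proof}

\section{Planes on cubic fourfolds}\label{SEC:six}

Let $m=6$.
Propositions~\ref{PROP:count} and~\ref{PROP:sparse} handle $\mathcal E$ and the pairwise intersections of the spaces $L^\perp$.
By \eqref{linear}, it remains to show for each $L\in\Upsilon$ that
\begin{equation}\label{goal6}
\Sigma^*(L^\perp)=\MM_L(\bz)+O(X^{5/2+\eps}).
\end{equation}

Let $\psi$ be the Dirichlet inverse of $\phi$, so that $\psi(p^l)=1-p$ for $l\ge1$.
Split the identity $\bm1_{q=1}=\sum_{ab=q}\phi(a)\psi(b)$ as $\beta_\le(q)+\beta_>(q)$, according as $a\le X^{1/2}$ or $a>X^{1/2}$.
Both parts are $O(q^{1+\eps})$.
Then $\Sigma(\bc)=\Sigma_\le(\bc)+\Sigma_>(\bc)$, where
\[
\Sigma_\bullet(\bc)\defeq X^3\sum_{q,n\ge1}\beta_\bullet(q)q^{-3}S^\flat_{\bc}(n)I^\flat_{\bc}(qn).
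\]
This is Wang's decomposition \cite[\S8]{Wang}, with the cutoff $X^{1/2}$ in place of a multiple of $X$.

\subsection{Large divisors}

\begin{proposition}\label{PROP:large}
We have $\sum_{\bc\in L^\perp\setminus\{\bz\}}\Sigma_>(\bc)=\MM_L(\bz)+O(X^{5/2+\eps})$.
\end{proposition}

\begin{proof}
Lemmas~\ref{LEM:integral} and~\ref{LEM:sums} give $\Sigma_>(\bz)\ll X^{3+\eps}\sum_{q>X^{1/2}}q^{-2}\ll X^{5/2+\eps}$.
So we may include $\bc=\bz$.
By \eqref{transforms} and Poisson summation,
\[
\sum_{\bc\in L^\perp}\Sigma_>(\bc)=\sum_{q,n}\beta_>(q)\sum_{\bu\in\ZZ^3}T_{\bu}(n)J_{q\bu}(qn).
\]
By \eqref{hbound}, we always have $J_{\bu}(n)\ll X^{3/2}/n$.
As $T_{\bz}=\phi$, the terms $\bu=\bz$ give
\[
\sum_{a>X^{1/2}}\phi(a)J_{\bz}(a)=\MM_L(\bz)+O(X^2).
\]

Otherwise write $\bu=g\bv$, with $q|\bu|\ll X$.
By Lemma~\ref{LEM:slices}(1) and (3), the non-special $\bv$ contribute
\[
\ll X^\eps\sum_{q>X^{1/2}}q\sum_{|\bv|\ll X/q}\frac{X^2}{q^2|\bv|^2}\ll X^{5/2+\eps}.
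\]
For special $\bv$, use $|T_{\bu}(p^l)|\le p^l$ at $p\mid g$, and Lemma~\ref{LEM:slices}(2) at other primes.
Then \eqref{rankin} gives $\sum_{n\ll Y}|T_{\bu}(n)|/n\ll X^\eps$.
So the finitely many special $\bv$ contribute $\ll X^{3/2+\eps}\sum_{q\ll X}X/q\ll X^{5/2+\eps}$.
\end{proof}

\subsection{Small divisors}

Here we need more decay than Lemmas~\ref{LEM:integral} and~\ref{LEM:sums} provide.
It comes from Gauss sums in $\by$, at a cost measured by two quartic forms.

\begin{lemma}\label{LEM:quartics}
There are coprime quartic forms $P_1,P_2\in\ZZ[\bc]$ with the following properties.

\textup{(1)} If $p\le\infty$ and $|\bc|_p=1$, then on any plane $\bc\cdot\bu=\mathrm{const}$, the $\bu\in\OO^3$ with $|\Delta(\bu)|\le\delta$ have measure $\ll\delta^{1/2}(\max_i|P_i(\bc)|_p)^{-1/4}$.

\textup{(2)} Put $\vartheta(\bc)\defeq(\gcd(P_1(\bc),P_2(\bc))/|P_1(\bc)|)^{1/4}$.
The sum of $\vartheta(\bc)$ over $\bc\in\ZZ^3$ with $|\bc|\le C$ and $P_1(\bc)\ne0$ is $O(C^{2+\eps})$.
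\end{lemma}

\begin{proof}
For $\bm e\in\ZZ^3$, put $P_{\bm e}(\bc)\defeq\bc^{T}\operatorname{adj}(\operatorname{Hess}\Delta(\bc\times\bm e))\,\bc$.
Let $\bm e_1,\bm e_2$ be a basis of $\bc^\perp$, with $\bc\times\bm e=\alpha\bm e_1$ and $\bc=\alpha'\bm e_1\times\bm e_2$.
Then $P_{\bm e}(\bc)=-4(\alpha\alpha')^2\mathfrak h$, where $\mathfrak h$ belongs to the binary cubic $\Delta(z_1\bm e_1+z_2\bm e_2)$.
A binary cubic has $\mathfrak h=0$ in every basis only if it is a cube.
By Lemma~\ref{LEM:bundle}(2), the $P_{\bm e}$ have finitely many common zeros in $\PP^2$.
So two integral linear combinations $P_1,P_2$ of them are coprime.
Taking the basis unimodular or orthonormal, we deduce (1) from Lemma~\ref{LEM:binary}.

For (2), we may assume that $c_3^4$ occurs in $P_1$.
The resultant of $P_1,P_2$ in $c_3$ is a nonzero binary form.
It vanishes on $O(C^2)$ vectors $\bc$, each with $\vartheta\le1$.
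Otherwise $c_1,c_2$ leave $O(C^\eps)$ choices for the gcd, say $d$.
Let $B\ge d$.
Factoring $P_1$ in $c_3$, we see that $|P_1|\le B$ confines $c_3$ to $O(1)$ intervals of length $O(B^{1/4})$.
Similarly $d\mid P_1$ confines $c_3$ to $O(C^\eps)$ progressions of modulus $\gg d^{1/4}$.
This leaves $O(C^\eps(B/d)^{1/4})$ values of $c_3$.
Sum over dyadic $B$.
\end{proof}

\begin{lemma}\label{LEM:integral2}
If $|\bc|\le X$ and $P_1(\bc)\ne0$, then $I^\flat_{\bc}(n)\ll X^\eps(X|\bc|/n)^{-3/2}|\bc_0||P_1(\bc_0)|^{-1/4}$.
\end{lemma}

\begin{proof}
Put $\lambda\defeq|\bm\xi|$.
By Lemma~\ref{LEM:integral} we may assume $\lambda\ge2$.
After a fixed cutoff in $y$, write $h(r,y)=\int d\theta\,f(\theta)e(\theta y)$.
By \eqref{hbound}, $f(\theta)$ and $\theta f'(\theta)$ are $O(1)$.
The phase is now $\theta F(\bx)-\bm\xi\cdot\bu$.
It is non-stationary in $\bx$ when $|\theta|/\lambda$ is sufficiently small.
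So we may restrict smoothly to $|\theta|\gg\lambda$, with error $O(\lambda^{-2})$.

The vector field $\bx\cdot\nabla-3\theta\partial_\theta$ kills $\theta F(\bx)$.
One integration by parts along it gains the factor $(1+|\bm\xi\cdot\bu|)^{-1}$, also for the $\by$-derivatives of the amplitude.
The $\by$-integral has a quadratic phase with determinant $\theta^3\Delta(\bu)$.
Hence
\[
I^\flat_{\bc}(n)\ll\lambda^{-2}+\int_{|\theta|\gg\lambda}d\theta\int_{|\bu|\ll1}d\bu\,\frac{\min(1,|\theta|^{-3/2}|\Delta(\bu)|^{-1/2})}{1+|\bm\xi\cdot\bu|}.
\]
By Lemma~\ref{LEM:quartics}(1), the integral of the numerator over a plane $\bm\xi\cdot\bu=\mathrm{const}$ is
\[
\ll|\theta|^{-3/2}\log(2+|\theta|)\,|P_1(\bc/|\bc|)|^{-1/4}.
\]
The transverse direction gives $O(\lambda^{-1}\log\lambda)$.
Now integrate over $\theta$.
\end{proof}

By Lemma~\ref{LEM:bundle}, there is a nonzero form $W\in\ZZ[\bc]$, divisible by $P_1$ and by all small primes, with the following property.
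If $p\nmid W(\bc)$, then modulo $p$ the singularities of $V_{\bc}$ are ordinary double points, and $D$ is squarefree on the line $\bc\cdot\bv=0$.
Let $S'_{\bc}$ be the Dirichlet convolution of $S^\flat_{\bc}(n)$ and $\psi(n)n^{-3}$.

\begin{lemma}\label{LEM:bias}
If $|\bc|\le X$ and $W(\bc)\ne0$, then
\[
\sum_{n\ll Y}n^{3/2}|S'_{\bc}(n)|\ll X^\eps t\gcd(P_1(\bc_0),P_2(\bc_0))^{1/4}.
\]
\end{lemma}

\begin{proof}
First let $p\nmid W(\bc)$.
We recover the bias of \cite[\S7]{Wang}, which was extended to non-diagonal forms in \cite[Proposition~10.6]{BGW}.
Let $\bv$ run over the $p+1$ points of the line $\bc\cdot\bv=0$, and let $\chi$ be the Legendre symbol.
The quadric $Q_{\bv}=0$ has $p^2+p+1+p\chi(D(\bv))$ points.
The conics $A_{\bv}=0$ form a pencil with finite base locus, so they have $p^2+O(p)$ points in total.
By Weil's bound,
\[
\#V_{\bc}(\FF_p)=\#\PP^2(\FF_p)+\sum_{\bv}\bigl(\#\{Q_{\bv}=0\}-\#\{A_{\bv}=0\}\bigr)=p^3+2p^2+O(p^{3/2}).
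\]
So $S^\flat_{\bc}(p)=p^{-2}+O(p^{-5/2})$ by \eqref{pointcount}, and $S'_{\bc}(p)\ll p^{-5/2}$.

Let $l\ge2$.
By the Morse lemma, the local equation at a double point is a constant plus a nondegenerate quaternary quadratic form.
Its contribution to $d_l-d_{l-1}$ is a sum of $\phi(p^l)$ Gauss sums of modulus $p^{-2l}$.
So $S^\flat_{\bc}(p^l)\ll p^{-2l}$, and hence $S'_{\bc}(p^l)\ll p^{-2l}$.
Thus $p^{3l/2}S'_{\bc}(p^l)\ll1/p$ for all $l\ge1$.

Now let $p$ be arbitrary and $n=p^l$.
The sum $T_{\bu}(n)$ is unchanged when $\bu$ is multiplied by a unit.
So \eqref{transforms} and \eqref{gauss} give
\[
|S^\flat_{\bc}(n)|\le\phi(n)^{-1}n^{-1/2}\int_{\ZZ_p^3}d\bu\,|R_n(\bc\cdot\bu)|\min(n^{3/2},|\Delta(\bu)|_p^{-1/2}).
\]
Integrate first over the planes $\bc_0\cdot\bu=\mathrm{const}$ by Lemma~\ref{LEM:quartics}(1), and then use \eqref{ram}.
This gives
\[
p^{3l/2}S^\flat_{\bc}(p^l)\ll l\,|t|_p^{-1}(\max_i|P_i(\bc_0)|_p)^{-1/4}.
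\]
The same bound follows for $S'_{\bc}$, and \eqref{rankin} applies with $N=|W(\bc)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main} for $m=6$]
The nonzero $\bc\in L^\perp$ with $W(\bc)=0$ contribute $O(X^{5/2+\eps})$ to $\sum\Sigma_\le(\bc)$, by Proposition~\ref{PROP:sparse}.
For the others, Lemmas~\ref{LEM:integral2} and~\ref{LEM:bias} give
\[
\Sigma_\le(\bc)=X^3\sum_{a\le X^{1/2}}\frac{\phi(a)}{a^3}\sum_nS'_{\bc}(n)I^\flat_{\bc}(an)\ll X^{7/4+\eps}\,t^{-1/2}|\bc_0|^{-1/2}\vartheta(\bc_0).
\]
Let $C\defeq X^{1/2+\eps}$.
Summing over $t\le C/|\bc_0|$, and then over $\bc_0$ by Lemma~\ref{LEM:quartics}(2), we get $O(X^{7/4+\eps}C^{3/2})=O(X^{5/2+O(\eps)})$.
With Proposition~\ref{PROP:large}, this proves \eqref{goal6}.
\end{proof}

\section{Lines on cubic surfaces}\label{SEC:four}

Let $m=4$.
A reducible section $V_{\bc}$ with $\bc$ rational is either a rational line plus a smooth conic, or three distinct lines over $\overline\QQ$.
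In the second case $\Pi\defeq\bc^\perp\cap\ZZ^4$ is one of the finitely many rational \emph{tritangent planes}.
Let $N_\Pi\in\{0,1,3\}$ be the number of $L\in\Upsilon$ in the span of $\Pi$; for these we write $L\subseteq\Pi$.
Then
\begin{equation}\label{decomp}
\Sigma^*(V^\vee)=\Sigma^*(\mathcal E)+\sum_{L\in\Upsilon}\Sigma^*(L^\perp)+\sum_\Pi(1-N_\Pi)\Sigma^*(\Pi^\perp).
\end{equation}

For $L\subseteq\Pi$, write $\Pi=\{(g\bv,\by)\}$ with $\bv$ primitive, and put $\mathcal D_{L,\Pi}\defeq\sum_{g\ne0}\MM_L(g\bv)$.
The $\pm\bv$ arising in this way are exactly the special primitive vectors for $L$.
Recall that $\Sigma(\bz)\ll X^{1+\eps}$, and note that $\sum_{|\bv|\ll X}|\bv|^{-2}\ll X^\eps$.
So \eqref{poisson} and Lemma~\ref{LEM:slices} give
\[
\Sigma^*(\Pi^\perp)=\MM_\Pi(0)+O(X^{1+\eps}),\qquad
\Sigma^*(L^\perp)=\MM_L(\bz)+\sum_{\Pi\supseteq L}\mathcal D_{L,\Pi}+O(X^{1+\eps}).
\]
By \eqref{linear} and Proposition~\ref{PROP:sparse}, Theorem~\ref{THM:main} for $m=4$ reduces to the following statement.

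\begin{proposition}\label{PROP:cancel}
For each $\Pi$, we have $(1-N_\Pi)\MM_\Pi(0)+\sum_{L\subseteq\Pi}\mathcal D_{L,\Pi}\ll X^{1+\eps}$.
\end{proposition}

\subsection{Mellin transforms}

Let $G\defeq F|_\Pi$, and let $K$ be the \'etale cubic algebra of its three linear factors.
Let $\tilde\omega(s)\defeq\int_0^\infty dz\,\omega(z)z^{s-1}$, which is entire and decays rapidly in vertical strips.
Put
\[
\Theta_p(s,\bx)\defeq\sum_{0\le l\le v_p(G(\bx))}p^{-ls},\qquad
\Theta_\infty(s,\bx)\defeq w(\bx)\bigl(\tilde\omega(s)-|G(\bx)|^s\tilde\omega(-s)\bigr).
\]
Given $L\subseteq\Pi$, write $G=gQ$ with $Q=Q_{\bv}$.
Let $K'$ be the quadratic algebra of the factors of $Q$, so that $K=\QQ\times K'$.
For $p\le\infty$ define
\[
Z_p(s,z)\defeq\int d\bx\,|g|_p^z\,\Theta_p(s,\bx),
\]
the integral being over $\Pi\otimes\ZZ_p$ or $\Pi\otimes\RR$.
For $z=0$ this makes sense without $L$.
Since $X^3=Y^2$, Mellin inversion in \eqref{dform} gives
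\begin{equation}\label{mellin}
\MM_\Pi(0)=\frac Y{2\pi i}\int_{(\eps)}ds\,\GG_0(s),\qquad
\GG_0(s)\defeq Y^sZ_\infty(s,0)\prod_{p<\infty}Z_p(s,0).
\end{equation}

\begin{lemma}\label{LEM:plane}
We have $\MM_\Pi(0)=Y\operatorname{Res}_{s=0}\GG_0+O(X^{1+\eps})$.
\end{lemma}

\begin{proof}
Here $Z_p(s,0)=\sum_l\rho(p^l)p^{-ls}$, where $\rho(d)$ is the density of $d\mid G$.
For large $p$ we have $\rho(p)=r_p/p+O(p^{-2})$, where $r_p$ counts the degree one primes of $K$ above $p$.

If the three lines form a triangle, then $G$ is a multiple of the norm form of $K$ in rational coordinates, so $\rho(p^l)\ll l^2p^{-l}$.
If they are concurrent, then $G$ is a separable binary cubic, and its primitive zeros contribute $O(p^{-l})$.
By scaling, $\rho(p^2)\ll p^{-2}$ and $\rho(p^l)\ll p^{-2l/3}$.
In both cases
\[
U_0(s)\defeq\prod_pZ_p(s,0)/\zeta_{K,p}(1+s)
\]
converges absolutely for $\Re s>-\frac13$.
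By Lemma~\ref{LEM:section}, $Z_\infty(s,0)$ is holomorphic and rapidly decaying for $\Re s>-\frac12$.
Shift to $\Re s=-\frac13+\eps$, and note that $Y^{2/3}=X$.
\end{proof}

\begin{lemma}\label{LEM:line}
We have $\mathcal D_{L,\Pi}=\MM_\Pi(0)+Y\operatorname{Res}_{s=0}\GG_L+O(X^{1+\eps})$, where
\begin{align*}
\GG_L(s)&\defeq X^{s/2}Z_\infty(s,-s)\zeta(1-s)\zeta_{K'}(1+s)U_L(s),\\
U_L(s)&\defeq\prod_p(1-p^{s-1})Z_p(s,-s)/\zeta_{K',p}(1+s).
\end{align*}
\end{lemma}

\begin{proof}
Apply Mellin inversion to \eqref{dform} in both $d$ and $|g|$.
This gives
\[
\mathcal D_{L,\Pi}=\frac Y{(2\pi i)^2}\int_{(\eps)}ds\int_{(1)}dz\,Y^sX^zZ_\infty(s,z)Z(s,z),
\quad Z(s,z)\defeq\sum_{g,d\ge1}\frac{\rho_{g\bv}(d)}{g^{1+z}d^s}.
\]
Radial integration by parts shows that $Z_\infty(s,z)$ decays rapidly in both variables, for $\Re s=\eps$ and $-\frac12\le\Re z\le1$.
The series $Z(s,z)$ is an Euler product, with factors
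\[
\frac{Z_p(s,z)}{1-1/p}=\sum_{j,l\ge0}\rho_{j,l}\,p^{-j(1+z)-ls},\qquad
\rho_{j,l}\defeq\mu\{\by\in\ZZ_p^2:p^l\mid p^jQ(p^j,\by)\}.
\]

The terms $l\le j$ have $\rho_{j,l}=1$, and sum to $\zeta_p(1+z)\zeta_p(1+s+z)$.
For $l>j$ we have $\rho_{j,l}\ll p^{-\lceil(l-j)/2\rceil}$ by \eqref{roots}, since $Q(0,\by)\ne0$.
Also $\rho_{0,l}\ll lp^{-l}$ by Lemma~\ref{LEM:slices}(2), and $\rho_{0,1}=(r_p-1)/p+O(p^{-2})$ for large $p$.
So for $\Re s\ge0$ and $\Re z\ge-\frac12$, the terms $l>j$ sum to $(r_p-1)p^{-1-s}+O(p^{-3/2})$.
Hence
\[
Z(s,z)=\zeta(1+z)\zeta(1+s+z)\zeta_{K'}(1+s)U(s,z),
\]
with $U$ an absolutely convergent and bounded Euler product in that region.

Shift $z$ to $\Re z=-\frac12$.
The new integral is $O(Y^{1+\eps}X^{-1/2})=O(X^{1+O(\eps)})$.
The pole at $z=0$ gives exactly \eqref{mellin}.
The pole at $z=-s$ gives $\frac Y{2\pi i}\int_{(\eps)}ds\,\GG_L(s)$.

To continue $\GG_L$, note that the variables separate:
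\[
Z_p(s,-s)=\frac{\int|g|^{-s}-p^{-s}\int|Q|^s}{1-p^{-s}},\qquad
Z_\infty(s,-s)=\int w\,\bigl(|g|^{-s}\tilde\omega(s)-|Q|^s\tilde\omega(-s)\bigr).
\]
As $Q$ has rank $2$, both are holomorphic for $|\Re s|<1$.
The first is periodic and the second decays rapidly.
For large $p$, put $\chi\defeq r_p-2\in\{\pm1\}$.
Then
\[
\int|g|^{-s}=\frac{1-1/p}{1-p^{s-1}},\qquad
\int|Q|^s=\frac{(1-1/p)(1-\chi/p)}{(1-p^{-1-s})(1-\chi p^{-1-s})}.
\]
So the $p$th factor of $U_L(s)$ equals
\[
(1-1/p)\bigl(1+1/p-\chi(1+p^{-s})p^{-2}\bigr).
\]
Thus $U_L$ is holomorphic and bounded for $-1+\eps\le\Re s\le\eps$.
Shift to $\Re s=-1+\eps$, and note that $YX^{-1/2}=X$.
\end{proof}

\subsection{Cancellation of the residues}

\begin{proof}[Proof of Proposition~\ref{PROP:cancel}]
By Lemmas~\ref{LEM:plane} and~\ref{LEM:line}, it suffices to prove
\begin{equation}\label{residues}
\operatorname{Res}_{s=0}\Bigl(\GG_0+\sum_{L\subseteq\Pi}\GG_L\Bigr)=0.
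\end{equation}
The key point is a symmetry: $|G|_p^{-s/2}\Theta_p$ is even in $s$ for $p<\infty$, and odd for $p=\infty$.
Let $\theta_p(\bx)$ be the value at $s=0$ of $\Theta_p$ if $p<\infty$, and of $\Theta_\infty/s$ if $p=\infty$.
Then, after dividing by $s$ when $p=\infty$,
\[
Z_p(s,0)=\alpha_p+\beta_ps+O(s^2),\qquad Z_p(s,-s)=\alpha_p+\beta_{p,L}s+O(s^2),
\]
where
\[
\alpha_p\defeq\int\theta_p,\qquad\beta_p\defeq\frac12\int\theta_p\log|G|_p,\qquad\beta_{p,L}\defeq\beta_p-\int\theta_p\log|g|_p.
\]
Here $\alpha_p>0$ for $p<\infty$, and $U_L(0)=U_0(0)$.

If $N_\Pi=0$, the zero of $Z_\infty$ cancels the simple pole of $\zeta_K$.
If $N_\Pi=1$, then $\GG_0$ and $\GG_L$ have at most simple poles.
Their residues are opposite, because those of $\zeta(1+s)$ and $\zeta(1-s)$ are.

Let $N_\Pi=3$.
Then $G=ag_1g_2g_3$, where $a\in\ZZ\setminus\{0\}$ and the $g_i$ are the primitive linear forms defining the three lines.
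Hence
\[
\beta_p-\sum_L\beta_{p,L}=-\alpha_p\log|a|_p\qquad(p\le\infty).
\]
Now compare $s^2\GG_0(s)$ with $-s^2\GG_L(s)$.
Apart from the $Z_p$ and $Z_\infty/s$, their factors come in pairs
\[
f(s)^3\quad\text{and}\quad f(s)^2f(-s),\qquad
f(s)\in\{X^{s/2},\ s\zeta(1+s),\ 1-p^{-1-s}\}.
\]
In each pair the values at $0$ agree, and the first logarithmic derivative is three times the second.
So these factors drop out of \eqref{residues}, whose left-hand side becomes
\[
-U_0(0)\,\alpha_\infty\sum_{p\le\infty}\log|a|_p.
\]
This vanishes by the product formula.
\end{proof}

\section{Optimality for cubic surfaces}\label{SEC:sharp}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
Put $\bm z\defeq(x_1,2^{1/3}x_2,3^{1/3}x_3,3^{1/3}x_4)$, so that $F=\sum z_i^3$.
The lines and tritangent planes of the Fermat cubic are explicit.
The lines are $z_i+\zeta z_j=z_{i'}+\zeta'z_{j'}=0$, and the planes are $z_i+\zeta z_j=0$ and $\sum\zeta_iz_i=0$, with cube roots of unity as coefficients.
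So $\Upsilon=\emptyset$, and the only rational tritangent plane is $\Pi\colon g\defeq x_3+x_4=0$.
On it, $G=x_1^3+2x_2^3$ and $K=\QQ(2^{1/3})$.
By \eqref{decomp} and \eqref{poisson},
\begin{equation}\label{example}
E_{F,w}(X)=\MM_\Pi(0)+\Sigma^*(\mathcal E)+\sum_{g\ne0}\MM_\Pi(g)-\Sigma(\bz).
\end{equation}

Let $\rho^*(p^l)\ll p^{-l}$ be the density of primitive $(x_1,x_2)$ with $p^l\mid G$.
It equals $r_p(1-1/p)p^{-l}$ for large $p$.
Separating off the imprimitive vectors gives
\[
(1-p^{-2-3s})Z_p(s,0)=1+p^{-2-s}+p^{-2-2s}+\sum_{l\ge1}\rho^*(p^l)p^{-ls}.
\]
So $\prod_pZ_p(s,0)=\zeta(2+3s)\zeta_K(1+s)U_1(s)$, where $U_1$ converges absolutely for $\Re s>-\frac12$ and $U_1(-\frac13)>0$.
Classically, $\zeta_K/\zeta$ is the $L$-function of the weight one cusp form $q\prod_{n\ge1}(1-q^{6n})(1-q^{18n})$.
This form is positive for $0<q<1$, so its Mellin transform is positive at $2/3$.
Hence $\zeta_K(2/3)\ne0$.

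Take a small closed ball $\mathcal B$, centered on $\Pi\otimes\RR$, on which $F$ does not vanish.
Choose the center with $|G|$ so large that $\tilde\omega(-\frac13)>|G|^{-1/3}\tilde\omega(\frac13)$ on the part of $\mathcal B$ in that plane.
Let $w_0\ge0$ be smooth, supported in $\mathcal B$, and positive at the center.
Let $f$ be a bump function on $[-1,1]$ with $f(0)=1$, and put $w_\eta\defeq w_0f(g/\eta)$ for $0<\eta\le1$.
We estimate \eqref{example} with $w=w_\eta$, uniformly in $\eta$.

The term $\MM_\Pi(0)$ does not depend on $\eta$, and $Z_\infty(-\frac13,0)>0$.
Shift \eqref{mellin} to $\Re s=-\frac12+\eps$.
The only pole is at $s=-\frac13$, so $\MM_\Pi(0)=c_0X+O(X^{4/5})$ with $c_0\ne0$.
The proof of Proposition~\ref{PROP:sparse} uses only boundedly many derivatives of $w$.
So $\Sigma^*(\mathcal E)\ll\eta^{-j}X^{4/5}$ for some fixed $j\ge1$.
By \eqref{hbound}, $h(r,F)\ll1$ on $\mathcal B$.
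Hence $I^\flat_{\bz}(n)\ll\eta$ and $J_g(n)\ll\bm1_{|g|\le\eta X}$.
By Lemmas~\ref{LEM:sums} and~\ref{LEM:slices}(3), the last two terms of \eqref{example} are $O(\eta X^{1+\eps})$.
Therefore
\[
E_{F,w_\eta}(X)=c_0X+O(\eta^{-j}X^{4/5}+\eta X^{1+\eps}).
\]

Fix $0<\delta<\frac15$.
The maps $w\mapsto X^{\delta-1}E_{F,w}(X)$, for $X\ge1$, are continuous linear functionals on the Fr\'echet space of smooth functions supported in $\mathcal B$.
Given $j'\ge j$, take $\eta=X^{-\delta/2j'}$.
Then $E_{F,w_\eta}(X)\sim c_0X$, while $\|w_\eta\|_{C^{j'}}\ll X^{\delta/2}$.
So these functionals are not equicontinuous.
By the Banach--Steinhaus theorem, the $w$ with $E_{F,w}(X)\ll X^{1-\delta}$ form a meager set.
The union of these sets over $\delta=\frac16,\frac17,\dots$ is still meager, and any $w$ outside it proves the theorem.
\end{proof}

\end{document}
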